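\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Misiurewicz polynomials in arbitrary degree]{Misiurewicz polynomials and dynamical units in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
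\subjclass[2020]{37P15, 11R09, 37P20, 37F10}

\begin{abstract}
For the family $z^d+c$ with arbitrary $d\geq 2$, we determine exactly when the resultant of two Misiurewicz polynomials is an algebraic unit. For distinct tail lengths we also compute the ideal generated by the value of one polynomial at each root of the other, removing the prime-power hypothesis from a theorem of Benedetto and Goksel. For equal tail lengths we prove their conjecture on resultants of multiplier polynomials with cyclotomic polynomials. The main new tool is a lower bound, independent of the degree, for the repelling multipliers of a postcritically finite map.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 2$ be an integer, let $f_c(z):=z^d+c$, and write $a_i:=f_c^i(0)\in\ZZ[c]$ for the iterates of the critical point. We call $c_0\in\CC$ a \emph{Misiurewicz parameter of type $(m,n)$} if $0$ is not periodic under $f_{c_0}$, the first periodic point in its orbit is $a_m(c_0)$, and that point has exact period $n$. The \emph{tail length} $m$ is then at least $2$, and $\zeta:=a_{m+n-1}(c_0)/a_{m-1}(c_0)$ is a $d$-th root of unity other than $1$. The parameters with given $m,n,\zeta$ are the roots of the \emph{Misiurewicz polynomial}
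\begin{equation}\label{eq:Gdef}
G_{d,m,n}^{\zeta}:=G_{d,0,n}^{-[n\mid m-1]}\prod_{k|n}(a_{m+k-1}-\zeta a_{m-1})^{\mu(n/k)}.
\end{equation}
Here $G_{d,0,n}:=\prod_{k|n}a_k^{\mu(n/k)}$ is the \emph{Gleason polynomial}, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false. By \cite[Theorem~2.1]{BG1}, $G^\zeta_{d,m,n}$ is a monic polynomial in $\ZZ[\zeta][c]$ with simple roots.

Misiurewicz parameters are dynamical counterparts of roots of unity and of singular moduli. Lehmer \cite{Lehmer} showed that the resultant of the cyclotomic polynomials $\Phi_n$ and $\Phi_\ell$, for $\ell>n$, fails to be a unit exactly when $\ell/n$ is a prime power. Benedetto and Goksel raised the corresponding problem \cite[Question~1.6]{BG1}, which we state with a second root of unity $w$ allowed.

\begin{question}\label{q:unit}
Let $c_0$ be a root of $G^\zeta_{d,m,n}$. When is $G^w_{d,j,\ell}(c_0)$ an algebraic unit?
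\end{question}

The analogous questions involving Gleason polynomials were treated by Goksel \cite{Gok} and by Buff, Epstein, and Koch \cite{BEK}. Benedetto and Goksel answered Question~\ref{q:unit} when $d$ is a prime power, $w=\zeta$, and $j\neq m$ \cite[Theorem~1.8]{BG1}. For $j=m$ and $\ell\leq n$, they conjectured that the value is a unit if and only if $\ell\nmid n$ \cite[Conjecture~1.9]{BG1}. In \cite{BG2} they proved the ``if'' direction, and they reduced the converse to irreducibility together with a conjecture on multipliers. They established the latter for $d=2$ when the smaller period is $1$ or $2$ \cite{BG2} or a prime below $1024$ \cite{BG3}.

Our main result is a complete analogue of Lehmer's theorem. It holds in every degree and assumes no irreducibility.

\begin{thm}\label{thm:main}
Let $d,m,j\geq 2$ and $n,\ell\geq 1$, and let $\zeta,w\neq 1$ be $d$-th roots of unity, with $(j,\ell,w)\neq(m,n,\zeta)$. Order the two triples so that either $j>m$, or $j=m$ and $\ell\geq n$. Then $\Res(G^\zeta_{d,m,n},G^w_{d,j,\ell})$ is not a unit if and only if one of the following holds:
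\begin{enumerate}[label=\textup{(\alph*)}]
\item $j>m$, $\ell=n$, and the order of $w$ is a prime power;
\item $j=m$, $\ell=n$, and the order of $w/\zeta$ is a prime power;
\item $j=m$, $w=\zeta$, and $n|\ell$.
\end{enumerate}
The same criterion applies to $G^w_{d,j,\ell}(c_0)$ for each individual root $c_0$ of $G^\zeta_{d,m,n}$, except possibly in case \textup{(c)} for finitely many triples $(d,m,n)$.
\end{thm}

A resultant of these polynomials is a non-unit exactly when one of them takes a non-unit value at some root of the other. Case~(c) therefore gives the following.

\begin{cor}
Let $d,m\geq 2$ and $1\leq\ell\leq n$. Then $G^\zeta_{d,m,\ell}(c_0)$ is a unit for all roots $c_0$ of $G^\zeta_{d,m,n}$ if and only if $\ell\nmid n$. In particular, the conclusion of \cite[Conjecture~1.9]{BG1} holds in any degree whenever $G^\zeta_{d,m,n}$ is irreducible over $\QQ(\zeta)$.
\end{cor}

When $(j,w)\neq(m,\zeta)$, we can give the valuation of $G^w_{d,j,\ell}(c_0)$ at every place. Let $v$ be a valuation on $\Qbar$ above a prime $p$, and let $\equiv$ denote congruence modulo its maximal ideal. Let $q\geq 1$ be the largest power of $p$ dividing $d$, and let $\tau$ be the least $i\geq 0$ such that $a_i(c_0)$ is periodic under the reduction of $f_{c_0}$. For $j\geq 2$, set
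\[ N_j:=dq^{j-2}-[n|j-1]+(d-q)\sum_{\substack{1\leq i\leq j-2\\ n|i}}q^{j-2-i}. \]
We write $\alpha\sim\beta$ if $\alpha/\beta$ is an algebraic unit.

\begin{thm}\label{thm:orbit}
Let $d\geq 2$, and let $c_0$ be a root of $G^\zeta_{d,m,n}$. Then $\tau<m$ if and only if $\zeta\equiv 1$, and for all $i\geq 1$,
\[ v(a_i(c_0))=\begin{cases} v(1-\zeta)/N_m & \text{if }\tau=0\text{ and }n|i,\\ 0&\text{otherwise.}\end{cases} \]
\end{thm}

\begin{thm}\label{thm:ideals}
Let $d\geq 2$, and let $c_0$ be a root of $G^\zeta_{d,m,n}$. Let $j\geq2$ and $\ell\geq1$, and let $w\neq 1$ be a $d$-th root of unity, with $(j,w)\neq(m,\zeta)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\ell\neq n$, then $G^w_{d,j,\ell}(c_0)$ is a unit.
\item If $j>m$, then $G^w_{d,j,n}(c_0)\sim 1-w$. If $j=m$, then $G^w_{d,j,n}(c_0)\sim\zeta-w$.
\item If $j<m$, then
\[ v\big(G^w_{d,j,n}(c_0)\big)=v(1-\zeta)\cdot\begin{cases}
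N_j/N_m&\text{if }\tau=0,\ w\equiv 1,\\
q^{j-m}&\text{if }0<\tau\leq j,\ a_{j+n-1}(c_0)\equiv wa_{j-1}(c_0),\\
0&\text{otherwise.}\end{cases} \]
\end{enumerate}
\end{thm}

If $d$ is a power of $p$, then the reduced map is injective, so $\tau=0$. Moreover $w\equiv 1$ and $N_j=d^{j-1}-[n|j-1]$, and we recover Theorems~1.4 and~1.8 of \cite{BG1}.

The difficult part of Theorem~\ref{thm:main} is case~(c), where the relevant primes do not divide $d$. Let $\lambda(c_0)$ denote the multiplier of the cycle in the critical orbit of $f_{c_0}$. Part~(a) of the next theorem is \cite[Conjecture~5.2]{BG2}.

\begin{thm}\label{thm:nonunit}
Let $d,m\geq 2$ and $n\geq 1$, and let $\zeta\neq 1$ be a $d$-th root of unity.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $k\geq 1$, there is a root $c_0$ of $G^\zeta_{d,m,n}$ such that $\Phi_k(\lambda(c_0))$ is not a unit.
\item Outside a finite set of triples $(d,m,n)$, the number $\Phi_k(\lambda(c_0))$ is a non-unit for every root $c_0$ and every $k\geq 1$.
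\end{enumerate}
\end{thm}

Since $d^n$ divides $\lambda(c_0)$, a unit value would force a conjugate of $\lambda(c_0)$ to lie very close to the unit circle. We control this with the following estimate.

\begin{thm}\label{thm:mult}
Let $f\in\CC(z)$ have degree at least $2$. Let $P\subseteq\PP^1(\CC)$ be a finite set containing the critical values of $f$, with $f(P)\subseteq P$ and $\#P\geq 3$. If a cycle in $P$ has exact period $n$ and multiplier $\lambda\neq 0$, then
\[ \log|\lambda|\geq\frac{1}{24}\Big(\frac{n}{\#P-2}\Big)^2. \]
\end{thm}

Two points remain open. We do not show that the finite set in Theorem~\ref{thm:nonunit}(b) is empty. Also, when the first polynomial in Theorem~\ref{thm:main} is evaluated at the roots of the second, we obtain in general a non-unit at some root rather than at every root. Remark~\ref{rem:irr} shows that the stronger statement would include an irreducibility theorem.

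The paper is organized as follows. Sections~\ref{sec:local} and~\ref{sec:values} contain the proofs of Theorems~\ref{thm:orbit} and~\ref{thm:ideals}, and the reduction of Theorem~\ref{thm:main} to Theorem~\ref{thm:nonunit}. Theorem~\ref{thm:mult} is proved in Section~\ref{sec:mult}, and the two parts of Theorem~\ref{thm:nonunit} in Sections~\ref{sec:some} and~\ref{sec:every}.

\section{Local results}\label{sec:local}
In this section and the next, $c_0$ is a root of $G^\zeta_{d,m,n}$, and we abbreviate $f_{c_0}$, $a_i(c_0)$, $\lambda(c_0)$ to $f$, $a_i$, $\lambda$. Let $(x_i)_{i\in\ZZ}$ be the sequence of period $n$ with $x_i=a_i$ for $i\geq m$. Then $f(x_i)=x_{i+1}$, $x_{m-1}=\zeta a_{m-1}$, and $\lambda=d^n(x_1\cdots x_n)^{d-1}\neq0$. Put
\[ \delta_i:=x_i-a_i\quad(i\geq 0),\qquad y_i:=x_i/a_i\quad(i\geq 1). \]
In the ring of algebraic integers, we have
\begin{equation}\label{eq:chain}
x_0^d=\delta_1\mid\delta_2\mid\cdots\mid\delta_{m-1}=(\zeta-1)a_{m-1}\neq 0.
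\end{equation}
If $a_i$ has period $k$ modulo $v$, then $a_i\equiv a_{i+kmn}=x_i$. Hence $\tau$ is the least $i$ with $v(\delta_i)>0$.

Most of part~(b) of the following lemma is \cite[Proposition~3.1]{BG1}.

\begin{lemma}\label{lem:cycle}
\textup{(a)} If $v(\lambda)>0$ and $n\nmid k$, then $x_{i+k}\not\equiv x_i$ for all $i$.

\textup{(b)} For $i\geq 1$, we have $a_i\sim x_i\sim x_0^{[n|i]}$. Moreover, $x_0^{d-1}$ divides $1-\zeta$.
\end{lemma}

\begin{proof}
The product of the quotients $(x_{i+k+1}-x_{i+1})/(x_{i+k}-x_i)$ over $1\leq i\leq n$ is $1$. If $x_{i+k}\equiv x_i$ for one $i$, and hence for all $i$, then the $i$-th quotient is congruent to $dx_i^{d-1}$. Thus $\lambda\equiv 1$, which proves~(a).

For~(b), we need only consider places at which some $x_i$ or $a_i$, with $i\geq1$, has positive valuation. There $0$ is periodic modulo $v$, so $v(x_0)>0$ and $v(\lambda)>0$. By~(a), $v(x_i)=0$ for $n\nmid i$. For $i\geq 1$ we have $v(\delta_i)\geq dv(x_0)>v(x_i)$, so $v(a_i)=v(x_i)$. Finally, \eqref{eq:chain} gives $dv(x_0)\leq v(1-\zeta)+v(x_0)$.
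\end{proof}

The next lemma adapts the Newton polygon argument of \cite[Lemma~3.4]{BG1}.

\begin{lemma}\label{lem:newton}
Suppose that $w^d=1$, that $y\equiv w$, and that $v(y^d-1)\leq\frac{p}{p-1}v(p)$. Then $v(y^d-1)=qv(y-w)$.
\end{lemma}

\begin{proof}
Replacing $y$ by $y/w$, we may assume $w=1$. Then $v(y^d-1)=v(y^q-1)$. For $0<i<q$, either $v\big(\binom qi\big)\geq 2v(p)$, or $v\big(\binom qi\big)=v(p)$ and $i\geq q/p$. In both cases $v\big(\binom qi\big)\geq(1-i/q)v(y^q-1)$. So the Newton polygon of $(1+t)^q-y^q$ is a single segment, and its root $y-1$ has valuation $v(y^q-1)/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
By Lemma~\ref{lem:cycle}(b), $a_{m-1}$ divides $1-\zeta$. Hence \eqref{eq:chain} shows that $\tau<m$ if and only if $\zeta\equiv 1$.

Suppose that $\tau<m$, and let $1\leq i\leq m-2$. Since $\delta_{i+1}=a_i^d(y_i^d-1)$, we have
\[ v(y_i^d-1)\leq v(\delta_{m-1})\leq 2v(1-\zeta)\leq\tfrac{p}{p-1}v(p). \]
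By Lemma~\ref{lem:newton}, therefore,
\begin{equation}\label{eq:step}
qv(y_i-w)=v(\delta_{i+1})-dv(a_i)\quad\text{whenever }w^d=1\text{ and }w\equiv y_i.
\end{equation}

If $\tau>0$, then $v(x_0)=0$, so $v(a_i)=0$ for all $i\geq1$. If $\tau=0$, then $v(\delta_i)>v(a_i)$, so $y_i\equiv 1$ for all $i\geq 1$. Taking $w=1$ in \eqref{eq:step} gives
\[ v(\delta_{i+1})=qv(\delta_i)+(d-q)[n|i]\,v(x_0). \]
Solving this recursion from $v(\delta_1)=dv(x_0)$, we obtain
\begin{equation}\label{eq:Nj}
v(y_{j-1}-1)=N_jv(x_0)\quad\text{for }2\leq j\leq m.
\end{equation}
Since $y_{m-1}=\zeta$, the case $j=m$ and Lemma~\ref{lem:cycle}(b) complete the proof.
\end{proof}

\section{$G^w_{d,j,\ell}(c_0)$ up to units}\label{sec:values}
All parts of Theorem~\ref{thm:ideals} come from one formula.

\begin{prop}\label{prop:value}
If $(j,w)\neq(m,\zeta)$, then $G^w_{d,j,\ell}(c_0)\sim(y_{j-1}-w)^{[\ell=n]}$.
\end{prop}

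\begin{proof}
Let $z:=wa_{j-1}$ and $x:=x_{j-1}$. If $j<m$, then $x-z$ divides $\delta_j$. If $j\geq m$, it equals $(\zeta-w)a_{j-1}$ or $(1-w)a_{j-1}$. In every case, $x-z$ divides a power of $d$, by \eqref{eq:chain} and Lemma~\ref{lem:cycle}(b). We claim that for all $k\geq 1$,
\[ a_{j+k-1}-wa_{j-1}=f^k(z)-z\sim(x-z)^{[n|k]}. \]
Since $f^k(z)-z$ divides $f^{kmn}(z)-z=x-z$, it suffices to check this at places where $z\equiv x$. At such a place $p|d$, so $v(\lambda)>0$, and $f$ strictly decreases distances within each residue class. If $n|k$, then $v(f^k(z)-x)>v(z-x)$, as required. If $n\nmid k$, then $f^k(z)\equiv f^k(x)\not\equiv z$ by Lemma~\ref{lem:cycle}(a). This proves the claim.

The sum of $\mu(\ell/k)$ over all $k$ with $n|k$ and $k|\ell$ is $[\ell=n]$. So the product over $k|\ell$ in the definition of $G^w_{d,j,\ell}(c_0)$ is a unit times $(x-z)^{[\ell=n]}$, and likewise
\begin{equation}\label{eq:gleason}
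G_{d,0,\ell}(c_0)\sim x_0^{[\ell=n]}.
\end{equation}
The result follows because $a_{j-1}\sim x_0^{[n|j-1]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideals}]
Parts~(a) and~(b) follow from Proposition~\ref{prop:value}, since $y_{m-1}=\zeta$ and $y_i=1$ for $i\geq m$. For~(c), note that $y_{j-1}\equiv w$ forces $v(\delta_j)>0$. We may therefore assume $\tau\leq j<m$.

\textbf{Case 1}. If $\tau=0$, then $y_{j-1}\equiv w$ if and only if $w\equiv 1$. In that case, \eqref{eq:step} and~\eqref{eq:Nj} give $v(y_{j-1}-w)=v(y_{j-1}-1)=N_jv(1-\zeta)/N_m$.

\textbf{Case 2}. If $\tau>0$, then $v(a_i)=0$ for all $i\geq1$, and \eqref{eq:step} gives $v(\delta_{i+1})=qv(\delta_i)$ for $\tau\leq i\leq m-2$. Thus $v(\delta_j)=q^{j+1-m}v(1-\zeta)$. Since $a_{j+n-1}\equiv x_{j-1}$, we have $y_{j-1}\equiv w$ if and only if $a_{j+n-1}\equiv wa_{j-1}$. In that case $v(y_{j-1}-w)=v(\delta_j)/q$ by \eqref{eq:step}.
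\end{proof}

For the remaining values we use the dynatomic polynomial
\[ \Psi_\ell(c,z):=\prod_{k|\ell}(f_c^k(z)-z)^{\mu(\ell/k)}\in\ZZ[c,z] \]
(see \cite[Section~4.1]{Sil}). By \eqref{eq:Gdef}, we have the polynomial identity
\begin{equation}\label{eq:dyn}
\Psi_\ell\big(c,\zeta a_{m-1}(c)\big)=G^\zeta_{d,m,\ell}(c)\,G_{d,0,\ell}(c)^{[\ell|m-1]}.
\end{equation}
The next result is essentially contained in Propositions~2.1 and~4.4 of \cite{BG2} and their proofs.

\begin{prop}\label{prop:same}
Suppose that $\ell\nmid n$. If $n|\ell$, then $G^\zeta_{d,m,\ell}(c_0)\sim\Phi_{\ell/n}(\lambda)$. Otherwise, $G^\zeta_{d,m,\ell}(c_0)$ is a unit.
\end{prop}

\begin{proof}
Let $x:=x_{m-1}$. By \eqref{eq:gleason} and~\eqref{eq:dyn}, $G^\zeta_{d,m,\ell}(c_0)\sim\Psi_\ell(c_0,x)$. The factors $f^k(z)-z$ vanishing at $x$ are those with $n|k$. Their zeros are simple because $|\lambda|>1$, and their exponents sum to $0$. So they contribute $\prod(\lambda^{k/n}-1)^{\mu(\ell/k)}$, which is $\Phi_{\ell/n}(\lambda)$ if $n|\ell$, and is empty otherwise.

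For the other $k$, the numbers $f^k(x)-x$ and $f^{\gcd(k,n)}(x)-x$ divide each other. Choose a prime $r$ dividing $\ell$ to a higher power than it divides $n$. The indices with $\mu(\ell/k)\neq 0$ fall into pairs $\{k,k/r\}$ with $r\nmid \ell/k$. The two members of a pair have the same gcd with $n$ and opposite exponents, so these factors contribute a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:nonunit}]
Recall that for a root of unity $\omega\neq 1$, the number $1-\omega$ is a non-unit exactly when $\omega$ has prime-power order. Thus Theorem~\ref{thm:ideals} settles all cases with $(j,w)\neq(m,\zeta)$, at each root. If $(j,w)=(m,\zeta)$, then $\ell>n$, and we apply Proposition~\ref{prop:same} and Theorem~\ref{thm:nonunit}.
\end{proof}

\begin{remark}\label{rem:irr}
Let $n=1$ and $m\geq 3$, and let $\zeta$ have prime-power order. By Theorems~\ref{thm:orbit} and~\ref{thm:ideals}(c), $G^\zeta_{d,2,1}(c_0)$ is a unit if and only if $c_0$ is. Now $G^\zeta_{d,m,1}(0)=1-\zeta$ is a prime element of $\ZZ[\zeta]$. Hence $G^\zeta_{d,2,1}(c_0)$ is a non-unit for \emph{every} root $c_0$ if and only if $G^\zeta_{d,m,1}$ is irreducible over $\QQ(\zeta)$.
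\end{remark}

\section{A lower bound for multipliers}\label{sec:mult}
The classical proof that these cycles are repelling applies the Schwarz lemma to the complement of the postcritical set. We make it quantitative by comparing hyperbolic areas near the cusps.

\begin{lemma}\label{lem:lens}
Let $\pi:\HH\to S$ be a universal covering, and consider a family of disjoint horodisks invariant under its deck group. Suppose the family contains $\{\im u>1\}$ and $\{|u-i/2|<1/2\}$. Then the image under $\pi$ of the lens $\{\im u>1/2,\ |u-i|<1\}$ has area at least $4(2-\sqrt3)$.
\end{lemma}

\begin{proof}
The lens contains $\Omega:=\{|\re u|<1/2,\ |u|>1,\ |u-i|<1\}$ and its reflection $\Omega^*$ in the unit circle. Each has area
\[ \int_{-1/2}^{1/2}\Big(\frac1{\sqrt{1-s^2}}-\frac1{1+\sqrt{1-s^2}}\Big)ds=2(2-\sqrt3). \]
Any third horodisk in the family has a real base point $b$ and diameter $\rho\leq\min\{1,b^2\}$. Its signed distance from $u$ is $\log(|u-b|^2/(\rho\im u))$. Let $u\in\Omega$. If $|b|\geq 1$, then $|u-b|>|u|$. If $|b|<1$, then $|1/b-1/u|\geq|b/|b|-1/u|>1$. In both cases $|u-b|^2/\rho>|u|^2>1$. So the two given horodisks are strictly nearer to $u$ than all the others. By symmetry, the same holds on $\Omega^*$.

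A deck transformation identifying two points of $\Omega\cup\Omega^*$ therefore preserves this pair of horodisks. It then fixes $i$ and is trivial. Thus $\pi$ is injective on $\Omega\cup\Omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $S:=\PP^1(\CC)\smallsetminus P$ and $S':=f^{-1}(S)\subseteq S$. Then $f:S'\to S$ is a covering, and $S'\neq S$ by comparison of Euler characteristics. Write the cycle as $(x_k)_{k\in\ZZ/n\ZZ}$. For each $k$, choose a universal covering $\pi_k:\HH\to S$ with
\[ \pi_k(u+1)=\pi_k(u),\qquad \pi_k(u)=x_k+\kappa_ke^{2\pi iu}+\cdots\quad(\im u\to\infty) \]
in a local coordinate, where $\kappa_k\neq 0$. Lift $\pi_{k+1}$ to $\sigma_k:\HH\to S'$ tending to $x_k$, and then to $h_k:\HH\to\HH$, so that
\[ f\circ\sigma_k=\pi_{k+1},\qquad \pi_k\circ h_k=\sigma_k,\qquad h_k(u)=u+b_k+o(1). \]
Here $h_k(u)-u$ is a holomorphic function of $e^{2\pi iu}$ on the unit disk. Put $\beta_k:=\im b_k$ and $\beta:=\sum_k\beta_k$. From $f'(x_k)\kappa_ke^{2\pi ib_k}=\kappa_{k+1}$ we get $\log|\lambda|=2\pi\beta$. As $h_k$ is not surjective, the Schwarz lemma and the mean value property give
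\begin{equation}\label{eq:schwarz}
\im h_k(u)>\im u,\qquad \int_0^1\im h_k(s+it)\,ds=t+\beta_k.
\end{equation}

Let $t_0$ be minimal such that, for $H:=\{\im u>t_0\}$, the maps $\pi_k$ embed $H/\ZZ$ with disjoint images. Comparing areas gives $n/t_0\leq 2\pi(\#P-2)$. Since $(2-\sqrt3)/(2\pi)>1/24$, it suffices to prove
\begin{equation}\label{eq:goal}
\beta\geq(2-\sqrt3)t_0^2.
\end{equation}
The $n$ cusp neighborhoods lift to a family of disjoint horodisks, and by minimality two of these are tangent. After a real translation of $u$, there are thus indices $k,l$ and an automorphism $\gamma$ of $\HH$ with
\[ \pi_{l+1}\circ\gamma=\pi_{k+1},\qquad \im\gamma(u)=t_0^2\im u/|u|^2. \]
The maps $\sigma_k$ and $\sigma_l\circ\gamma$ both lift $\pi_{k+1}$ through $f$, so they agree everywhere or nowhere.

\textbf{Case 1}. Suppose they agree. For $u$ near $it_0$, both $h_k(u)$ and $h_l(\gamma(u))$ lie in $H$, by \eqref{eq:schwarz}. Their images under $\pi_k$ and $\pi_l$ coincide, so $k=l$ and they differ by an integer. By analytic continuation,
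\[ \im h_k(u)=\im h_k(\gamma(u))>t_0^2\im u/|u|^2\quad\text{for all }u\in\HH. \]
Integrating over $|\re u|\leq 1/2$ at height $t$ and letting $t\to 0$, we obtain $\beta_k\geq\pi t_0^2$. This implies \eqref{eq:goal}.

\textbf{Case 2}. Suppose they agree nowhere. Let $H':=\{\im u>t_0/2\}$, and set $B:=\bigcup_r\pi_r(H')$ and $B':=\bigcup_r\sigma_r(H')$. Then $f(B')=B$, and $B'\subseteq B$ by \eqref{eq:schwarz}. Every point of $\pi_{k+1}(H'\cap\gamma^{-1}H')$ has at least two preimages in $B'$. Let $A$ and $A'$ be the hyperbolic area measures of $S$ and $S'$, so that $A\leq A'=f^*A$ on $S'$. Applying Lemma~\ref{lem:lens} after rescaling by $t_0$, we find
\begin{align*}
4(2-\sqrt3)&\leq A'(B')-A(B)\leq A'(B')-A(B')\\
&\leq\sum_r\int_{t_0/2}^\infty\int_0^1\Big(\frac1{t^2}-\frac{|h_r'(s+it)|^2}{(\im h_r(s+it))^2}\Big)ds\,dt.
\end{align*}
For fixed $t$, the mean of $\log|h_r'|$ is nonnegative by Jensen's formula, and the mean of $\log\im h_r$ is at most $\log(t+\beta_r)$ by \eqref{eq:schwarz}. So the mean of $|h_r'|^2/(\im h_r)^2$ is at least $(t+\beta_r)^{-2}$. The last sum is therefore at most
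\[ \sum_r\Big(\frac1{t_0/2}-\frac1{t_0/2+\beta_r}\Big)\leq\frac{4\beta}{t_0^2}, \]
which proves \eqref{eq:goal}.
\end{proof}

\section{$\Phi_k(\lambda)$ at some root}\label{sec:some}
Let $M_d$ be the set of $c\in\CC$ for which the orbit of $0$ is bounded. It contains every $c$ for which $f_c$ has a non-repelling cycle in $\CC$. For $c\in M_d$, the filled Julia set lies in $|z|\leq 2^{1/(d-1)}$. Combining this with Theorem~\ref{thm:mult}, applied with $\#P=m+n$, we see that every parameter of type $(m,n)$ satisfies
\begin{equation}\label{eq:range}
\varepsilon:=\frac{n^2}{24(m+n-2)^2}\leq\log|\lambda|\leq L:=n\log(2d).
\end{equation}

Let $\calA$ be a nonempty set of parameters of type $(m,n)$ that is stable under $\operatorname{Gal}(\Qbar/\QQ)$, and let $\EE$ denote the average over $\calA$. Because $\lambda/d^n$ is a nonzero algebraic integer,
\begin{equation}\label{eq:mean}
\EE\log|\lambda|\geq n\log d.
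\end{equation}
If $\Phi_k(\lambda)$ is a unit throughout $\calA$, then $\EE\log|\Phi_k(\lambda)|=0$. In that case some primitive $k$-th root of unity $\xi$ satisfies
\begin{equation}\label{eq:bad}
-\EE\log|1-\xi/\lambda|\geq n\log d.
\end{equation}

We first treat short tails.

\begin{lemma}\label{lem:short}
Let $n\geq 2$ and $X:=(2d)^{n\log_2d}$. If $30(m+n-2)^2\leq n^2X$, then $\Phi_k(\lambda(c_0))$ is a non-unit for every $c_0$ of type $(m,n)$ and every $k\geq1$.
\end{lemma}

\begin{proof}
Let $\calA$ consist of the conjugates of $c_0$, and let $g(t):=\log(e^t-1)$. Since $|\lambda-\xi|\geq|\lambda|-1$, it suffices to show $\EE g(\log|\lambda|)>0$. By \eqref{eq:range}, $\log|\lambda|\in[\varepsilon_0,L]$, where $\varepsilon_0:=5/(4X)$. As $g$ is concave and increasing, \eqref{eq:mean} yields
\begin{align*}
(L-\varepsilon_0)\EE g(\log|\lambda|)&\geq(n\log 2)g(\varepsilon_0)+(n\log d-\varepsilon_0)g(L)\\
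&\geq n\Big(\log 2\cdot\log\frac54-\frac{5\log(2d)}{4X}-\frac{\log d}{(2d)^n-1}\Big).
\end{align*}
Here we used $g(\varepsilon_0)\geq\log\varepsilon_0$ and $L-(e^L-1)^{-1}\leq g(L)\leq L$. The hypothesis forces $X\geq 30$, so $(d,n)\neq(2,2)$. Each subtracted term is then below $0.04$, while the first term exceeds $0.15$.
\end{proof}

For long tails we average over all the roots.

\begin{lemma}\label{lem:upper}
Let $\calA$ consist of all conjugates of all roots of $G^\zeta_{d,m,n}$. Then
\[ \EE\log|1-t/\lambda|\leq\eta:=\frac{n(d\log 2+\log d)}{d^{m-1}-1}\quad\text{for all }|t|\leq 1. \]
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of the reduced affine curve $\Psi_n(c,z)=0$. It has degree $\nu:=\sum_{k|n}\mu(n/k)d^k$ over the $c$-line. Consider the functions
\[ \Lambda:=d^{-n}(f_c^n)'(z)=\prod_{i=0}^{n-1}f_c^i(z)^{d-1},\qquad g:=z-\zeta a_{m-1}(c) \]
on $Y$. As $c\to\infty$, all periodic points have modulus $(1+o(1))|c|^{1/d}$. So $\Lambda:Y\to\CC$ is a finite map of degree $n\nu(d-1)/d$, and the norm $Q(s):=\prod_{\Lambda(y)=s}g(y)$, taken with multiplicities, is a polynomial. By \eqref{eq:dyn},
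\[ Q(s)=\kappa_\zeta\,s^b\prod_{G^\zeta_{d,m,n}(c)=0}\big(s-\lambda(c)/d^n\big),\qquad b:=[n|m-1]\,\nu/d, \]
with $\kappa_\zeta\neq 0$.

At a finite place with $|c|_v>1$, every periodic point has $|z|_v=|c|_v^{1/d}$, so that $|\Lambda|_v>1$. Hence if $s$ is an algebraic integer, so are $c$ and $z$ at each point with $\Lambda=s$, and so is $Q(s)$. Interpolating at points that are distinct modulo a given place, we see that $Q$ has integral coefficients. The construction commutes with the Galois action, so the product of the $|\kappa_{\zeta'}|$ over the conjugates $\zeta'$ of $\zeta$ is at least $1$.

If $|t|=1$, then each point with $\Lambda=t/d^n$ has $c\in M_d$, and hence $|g|\leq 2^{d/(d-1)}$. Thus $\log|Q(t/d^n)|\leq n\nu\log 2$. Summing over the conjugates of $\zeta$ and using \eqref{eq:mean}, we get
\[ \deg(G^\zeta_{d,m,n})\cdot\EE\log|1-t/\lambda|\leq n\nu\log 2+bn\log d. \]
The degree is $\nu d^{m-2}-b\geq(d^{m-1}-1)\nu/d$. This proves the lemma for $|t|=1$, and the maximum principle gives the rest.
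\end{proof}

\begin{lemma}\label{lem:harnack}
In the setting of Lemma~\ref{lem:upper}, let $s:=2\sqrt\eta$. If $|\xi|=1$, then
\[ -\EE\log|1-\xi/\lambda|\leq s\sqrt{1+s/\varepsilon}. \]
\end{lemma}

\begin{proof}
For $\re\sigma>-\varepsilon$, define
\[ V(\sigma):=-\EE\log|1-e^{-\sigma}\xi/\lambda|,\qquad W(\sigma):=\EE\re\frac{1+e^{-\sigma}\xi/\lambda}{1-e^{-\sigma}\xi/\lambda}. \]
By \eqref{eq:range}, $W$ is positive and harmonic on this half-plane, and $W=1-2V'$ on the real axis. By Lemma~\ref{lem:upper} and Carath\'eodory's coefficient inequality, $V(\sigma)=\re\sum_{r\geq 1}b_re^{-r\sigma}$ with $|b_r|\leq 2\eta$. Hence $V(s)\leq 2\eta/s=s/2$ and $W(s)\leq 1+4\eta/s^2=2$. Harnack's inequality now gives $W(\sigma)\leq 2(s+\varepsilon)/(\sigma+\varepsilon)$ for $0\leq\sigma\leq s$. Therefore
\[ V(0)=V(s)+\frac12\int_0^s(W(\sigma)-1)\,d\sigma\leq(s+\varepsilon)\log(1+s/\varepsilon). \]
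We conclude using $\log(1+x)\leq x/\sqrt{1+x}$.
\end{proof}

Fixed points need a separate argument, which is $p$-adic, like that of \cite[Theorem~6.2]{BG2}.

\begin{lemma}\label{lem:fixed}
Theorem~\ref{thm:nonunit}\textup{(a)} holds for $n=1$ and $d\geq 3$.
\end{lemma}

\begin{proof}
If $x\neq 0$ and $c=x-x^d$, then scaling by $x$ conjugates $f_c$ to $z\mapsto 1+\Lambda(z^d-1)$, where $\Lambda=x^{d-1}$. Let $z_i\in\ZZ[\Lambda]$ be the $i$-th iterate of $0$ under this map. The multipliers $\lambda(c_0)$ are the numbers $d\Lambda$ with $z_{m-1}(\Lambda)=\zeta^{-1}$. If $m=2$, then $\lambda=d(1-\zeta^{-1})$. All its conjugates have modulus at least $4$, and we are done. So let $m\geq 3$.

The polynomial $z_i$ has degree $D_i:=(d^i-1)/(d-1)$ and leading coefficient $\pm1$. Put $Z_i(s):=\pm s^{D_i}z_i(1/s)$, with the sign chosen so that $Z_i(0)=1$. Then $Z_1=1-s$ and $Z_{i+1}=Z_i^d\pm s^{dD_i}(s-1)$. Suppose the lemma fails for $k$, and let $\xi$ be a primitive $k$-th root of unity. Then
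\[ u:=\prod_{z_{m-1}(\Lambda)=\zeta^{-1}}(1-d\Lambda\xi)=Z_{m-1}(d\xi)\pm\zeta^{-1}(d\xi)^{D_{m-1}} \]
is a unit of $\ZZ[\zeta,\xi]$. Since $dD_i\geq i+2$ and $D_{m-1}\geq d+m-2$, induction on $i$ gives
\begin{equation}\label{eq:ucong}
u\equiv Z_{m-1}(d\xi)\equiv(1-d\xi)^{d^{m-2}}\pmod{d^m}.
\end{equation}
As $d\geq 3$, we can choose $v$ above a prime $p$ with $v(d)>v(p)/(p-1)$. Then $v(y^r-1)=v(r)+v(y-1)$ whenever $r\geq1$ and $v(y-1)\geq v(d)$.

By Kronecker's theorem, $u/\bar u$ is a root of unity. It is congruent to $1$ modulo $d$, so $u=\bar u$. Comparing \eqref{eq:ucong} with its complex conjugate gives $v(\xi-\bar\xi)\geq v(d)$, which forces $\xi=\pm1$. Now $u_0:=Z_{m-1}(d\xi)$ is a rational integer, and $v(u_0-1)=(m-1)v(d)$ by \eqref{eq:ucong}.

Let $r:=[\QQ(\zeta):\QQ]<d$. The norm of $u\in\ZZ[\zeta]$ is $\pm1$ and is congruent to $1$ modulo $d$, so it equals $1$. It is also congruent to $u_0^r$ modulo $d^{D_{m-1}}$. Thus $v(r)\geq(D_{m-1}-m+1)v(d)\geq(d-1)v(d)$. This gives $r\geq 2^{d-1}$, a contradiction.
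\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunit}\textup{(a)}]
\textbf{Case 1}. Suppose that $d=2$ and $n\leq 3$. Benedetto and Goksel proved that $P_{m,n}(x):=\prod_{c_0}(x-\lambda(c_0))$ is $2$-special for all $m\geq 2$, for $n=1,2$ in \cite{BG2} and for $n=3$ in \cite[Section~4]{BG3}. By \cite[Theorem~6.2]{BG2}, this implies $|\Res(P_{m,n},\Phi_k)|>1$ for all $k\geq 1$, as desired.

\textbf{Case 2}. By Case~1 and Lemma~\ref{lem:fixed}, we may assume that either $d=2$ and $n\geq 4$, or $d\geq 3$ and $n\geq 2$. In the first situation $X\geq 256$, and Lemma~\ref{lem:short} covers $m\leq 9$. In the second $X>292$, and it covers $m\leq 6$.

For larger $m$, by \eqref{eq:bad} and Lemma~\ref{lem:harnack}, it suffices to show
\[ \frac{s^2}{n^2}+\frac{s^3}{n^2\varepsilon}<(\log d)^2. \]
Both terms on the left decrease as $d$ or $n$ grows. They also decrease as $m\geq 7$ grows, since raising $m$ by $1$ multiplies $s$ by at most $2^{-1/2}$, and $1/\varepsilon$ by at most $(8/7)^2$. So only two triples need checking. For $(d,m,n)=(2,10,4)$, we have $s<0.26$ and $1/\varepsilon=216$, and the left side is below $0.25<(\log2)^2$. For $(d,m,n)=(3,7,2)$, we have $s<0.19$ and $1/\varepsilon=294$, and it is below $0.52<(\log3)^2$.
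\end{proof}

\section{$\Phi_k(\lambda)$ at every root}\label{sec:every}
In this section $\calA$ is the set of conjugates of a single parameter $c_0$ of type $(m,n)$, and $D:=\#\calA$. All implied constants are absolute. We replace Lemma~\ref{lem:upper} by an energy estimate of the kind introduced by Favre and Rivera-Letelier \cite{FRL}. It applies to $M_d$ and to connected filled Julia sets, which are continua of capacity $1$.

\begin{lemma}\label{lem:energy}
There is an absolute constant $C$ with the following property. Let $E\subseteq\CC$ be a continuum of capacity $1$, let $z_1,\ldots,z_T\in E$ be distinct, and let $0<r\leq(2T)^{-2}$. Put
\[ I:=\frac{C\log(1/r)}{T}-\frac1{T^2}\sum_{i\neq j}\log|z_i-z_j|. \]
Then $I\geq 1/T$, and for every $y\in E$,
\[ \Big|\frac1T\sum_i\log\max\{|y-z_i|,r\}\Big|\ll\sqrt{I\log(1/r)}. \]
\end{lemma}

\begin{proof}
The pairing $(\alpha,\beta):=-\iint\log|z-z'|\,d\alpha(z)\,d\beta(z')$ is positive semidefinite on differences of compactly supported probability measures of finite energy. Let $\omega$ be the equilibrium measure of $E$, so that $(\omega,\omega)=0$. Its potential is the Green function of $E$, which is $\ll\operatorname{dist}(z,E)^{1/2}$ by the Koebe distortion theorems.

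Let $\alpha$ be the average of the uniform probability measures on the circles $|z-z_i|=r$, and let $\beta$ be the uniform probability measure on $|z-y|=r^2$. Then $(\alpha,\omega)$ and $(\beta,\omega)$ are $O(1/T)$. By subharmonicity, the pairing of the $i$-th and $j$-th circles is at most $-\log|z_i-z_j|$ for $i\neq j$. So for $C$ large enough,
\[ 0\leq(\alpha-\omega,\alpha-\omega)\leq I-1/T,\qquad(\beta-\omega,\beta-\omega)\ll\log(1/r). \]
The average to be estimated is $-(\alpha,\beta)+O(r)=-(\alpha-\omega,\beta-\omega)+O(1/T)$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:degree}
We have $D\gg m/\log m$ and $\EE\log^+|\lambda/d^n|\ll\min\{n,\,d\sqrt n\log(2n)\}$.
\end{lemma}

\begin{proof}
Choose $T$ distinct points in the critical orbit of $f_{c_0}$. For each $c\in\calA$, apply Lemma~\ref{lem:energy} to the conjugate points in the filled Julia set of $f_c$, with $r=(2T)^{-2}$. The differences of the points are nonzero algebraic integers, so the resulting positive numbers $I(c)$ satisfy $\EE I\ll\log(2T)/T$.

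The points $a_1(c_0),\ldots,a_m(c_0)$ lie in $|z|\leq 2$, so some $T\geq m/144$ of them are within $1/2$ of one another. If $T\geq 2$, this choice gives $\frac12\log 2\leq I(c_0)\leq D\EE I$. The first assertion follows.

Next take the $n$ points of the cycle, and $y=0$. Then $\log^+|\lambda/d^n|\ll dn\sqrt{I\log(2n)}$, and the average of the right side is $\ll d\sqrt n\log(2n)$ by concavity. Finally, $\log^+|\lambda/d^n|\leq n\log 2$ by \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunit}\textup{(b)}]
Suppose that $\Phi_k(\lambda(c_0))$ is a unit, so that \eqref{eq:bad} holds for some $\xi$. We will bound $d$, $m$, and $n$. For prime $d$, the polynomial $G^\zeta_{d,m,1}$ is irreducible over $\QQ(\zeta)$ by \cite[Corollary~1.5]{BG1}. In view of part~(a), we must therefore have $d^n\geq 4$.

\textbf{Step 1}. We show that $m\ll d^{9n}$. Assume $m\geq d^{9n}$, and for $|t|\leq 1$ define
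\[ R_t(c):=\prod_{f_c^n(z)=z}\big((f_c^n)'(z)-t\big). \]
By the asymptotics in the proof of Lemma~\ref{lem:upper}, $R_t$ is a polynomial of degree $n(d-1)d^{n-1}\leq d^{2n}$ whose leading coefficient has modulus $d^{nd^n}$. All its roots lie in $M_d$.

Let $c\in\calA$. Applying Theorem~\ref{thm:mult} with the cycle of $z$ adjoined to the postcritical set, we see that each factor of $R_t(c)$ has modulus at least $1/(24(m+n)^2)\geq m^{-3}$. Since $M_d$ has diameter at most $4$, every root $\gamma$ of $R_t$ satisfies $|c-\gamma|\geq\exp(-O(d^{2n}\log m))$.

Now apply Lemma~\ref{lem:energy} to $\calA\subseteq M_d$ and $y=\gamma$. We can take $r$ smaller than all these distances, with $\log(1/r)\ll d^{2n}\log m+\log(2D)$. The discriminant of $c_0$ is a nonzero integer, so
\[ \big|\EE\log|c-\gamma|\big|\ll\frac{\log(1/r)}{\sqrt D}\ll\frac{d^{2n}(\log m)^2}{\sqrt m}, \]
by Lemma~\ref{lem:degree}. Put $\rho:=1-d^{-n}$. Summing over the roots gives
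\[ \EE\log|R_{\rho\xi}(c)/R_\xi(c)|=O\big(m^{-1/18}(\log m)^2\big). \]
For $|\lambda'|\geq 1$ we have $|\lambda'-\rho\xi|^2\geq\rho|\lambda'-\xi|^2$. We use this on all factors except one belonging to the postcritical cycle. Since $(d^n-1)\log\rho\geq-1$, we obtain
\[ -\EE\log|1-\xi/\lambda|\leq-\EE\log(1-\rho/|\lambda|)+\tfrac12+O\big(m^{-1/18}(\log m)^2\big). \]
The function $t\mapsto-\log(1-\rho e^{-t})$ is convex and decreasing on $[0,L]$. It equals $n\log d$ at $0$, and it is at most $1/7$ at $L$ because $e^L\geq8$. Also $\EE\log|\lambda|\geq L/2$. So the first term on the right is at most $\frac12n\log d+\frac1{14}$, and \eqref{eq:bad} yields
\[ \log 2\leq\tfrac12n\log d\leq\tfrac47+O\big(m^{-1/18}(\log m)^2\big). \]
As $\log 2>4/7$, this bounds $m$. Thus $m\ll d^{9n}$ in all cases.

\textbf{Step 2}. By Step~1 and \eqref{eq:range}, we have $-\log|1-\xi/\lambda|\leq O(n\log d)$ throughout $\calA$. Where $|\lambda|\geq 2$, the same quantity is at most $\log 2\leq\frac12n\log d$. So \eqref{eq:bad} shows that a proportion $\gg 1$ of the conjugates have $|\lambda|<2$. Each of these has $\log|\lambda/d^n|\leq-\frac12n\log d$. By \eqref{eq:mean} and Lemma~\ref{lem:degree},
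\[ n\log d\ll\EE\log^+|\lambda/d^n|\ll\min\{n,\,d\sqrt n\log(2n)\}. \]
The first entry of the minimum bounds $d$, the second then bounds $n$, and Step~1 bounds $m$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BG1} R.~L. Benedetto and V. Goksel, \emph{Misiurewicz polynomials and dynamical units, Part I}, arXiv:2201.07868.

\bibitem{BG2} R.~L. Benedetto and V. Goksel, \emph{Misiurewicz polynomials and dynamical units, Part II}, Res. Number Theory \textbf{10} (2024); arXiv:2203.14431.

\bibitem{BG3} R.~L. Benedetto and V. Goksel, \emph{The non-unit conjecture for Misiurewicz parameters}, Acta Arith. \textbf{224} (2026), 117--139; arXiv:2506.05254.

\bibitem{BEK} X. Buff, A.~L. Epstein, and S. Koch, \emph{Rational maps with a preperiodic critical point}, arXiv:1806.11221.

\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

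\bibitem{Gok} V. Goksel, \emph{On the orbit of a post-critically finite polynomial of the form $x^d+c$}, arXiv:1806.01208.

\bibitem{Lehmer} E.~T. Lehmer, \emph{A numerical function applied to cyclotomy}, Bull. Amer. Math. Soc. \textbf{36} (1930), 291--298.

\bibitem{Sil} J.~H. Silverman, \emph{The Arithmetic of Dynamical Systems}, Graduate Texts in Mathematics 241, Springer, 2007.

\end{thebibliography}

\end{document}
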